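\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Area}{Area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Existence of compact generalized Ricci surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci surface, curvature, Liouville system, topological degree}

\begin{abstract}
A generalized Ricci surface of type $(a,b,c)$ is a smooth Riemannian surface on which $\Delta\log|K-c|=aK+b$ wherever $K\neq c$. Daniel and Zang asked which types and genera are realized by compact orientable surfaces of non constant curvature. We give the complete answer when $b=0$, when $b>0$ and the genus is positive, and when $b<0$ and either $c\leqslant0$ or $a\leqslant-2/3$. A new obstruction appears: for $-2<a\leqslant-2/3$ and $b<0<c$, such a surface exists, in any given genus, exactly when $(a+2)^2c+(a+6)b<0$.
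\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $(a,b,c)\in\R^3$. Following Daniel and Zang \cite{dz}, a smooth Riemannian surface with curvature $K$ is called a \emph{generalized Ricci surface} of type $(a,b,c)$ if $\Delta\log|K-c|=aK+b$ on the set where $K\neq c$. This paper is about the existence of compact ones.

The type $(4,0,c)$ is the condition of Ricci and Lawson \cite{lawson} for minimal surfaces in $3$-dimensional space forms. A. Moroianu and S. Moroianu \cite{mm} studied the type $(4,0,0)$, allowing $K$ to vanish. Other types arise from superminimal surfaces, complex curves and affine spheres \cite{dz}.

Let us call \emph{example} a compact orientable generalized Ricci surface whose curvature is not constant. The main global question of \cite{dz} is to find the types and the genera $g$ of examples. For $b=0$ it is answered there with two exceptions: spheres with $c\neq0$ and $a$ odd, and genus $g\geqslant2$ with $c>0$. Domingos and Onnis \cite{do} have since constructed more tori with $b=0$, and they record the same two gaps. For $b\neq0$, \cite{dz} gives necessary conditions, and examples of a few types that come from minimal surface theory. We close both gaps and answer the question for large ranges of types with $b\neq0$.

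In Section \ref{sec:gen} we rewrite the problem as a system of two mean field equations. Section \ref{sec:conc} studies how its solutions can concentrate, starting from the work of Brezis and Merle \cite{bm}. Degree formulas for Liouville systems with nonnegative coefficients are due to Lin and Zhang \cite{lz} and Gu and Zhang \cite{gz}. We borrow their idea of deforming a system to the scalar equation of Chen and Lin \cite{cl}, but our coefficients have mixed signs.

Sections \ref{sec:zero}, \ref{sec:pos} and \ref{sec:neg} deal with $b=0$, $b>0$ and $b<0$. Besides degree theory they use the following tools.
\begin{itemize}
\item Spheres with $b=0$ and $c<0$ come from Struwe's monotonicity method \cite{struwe,jeanjean}.
\item When $b>0$ we bifurcate from constant curvature by varying the hyperbolic structure, as Bettiol, Piccione and Santoro \cite{bps} did for the Yamabe problem.
\item When $b<0$ and $c<0$ there are critical types at which compactness fails. We reach them by showing that concentration occurs from one side only, a strategy known for the scalar equation \cite{cl02}.
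\item The new obstruction rests on a gradient comparison in the spirit of Kr\"oger \cite{kroger} and Bakry and Qian \cite{bq}.
\end{itemize}

Here are the resulting necessary and sufficient conditions for an example of type $(a,b,c)$ and genus $g$ to exist.
\begin{itemize}
\item For $b=0$ (Theorem \ref{thm:zero}):
\begin{itemize}
\item if $g=0$ and $c=0$, that $a\in-2\N^*$;
\item if $g=0$ and $c\neq0$, that $a$ be an integer with $a\leqslant-2$;
\item if $g=1$, that $ac>0$;
\item if $g\geqslant2$, that $(g-1)a\in\N^*$.
\end{itemize}
\item For $b>0$ and $g\geqslant1$ (Theorem \ref{thm:pos}): that $g\geqslant2$, $a>0$, and one of the following hold:
\begin{itemize}
\item $ac+b>0$;
\item $(g-1)a>2$;
\item $(g-1)a>1$ and $(g-1)(ac+b)\neq c$.
\end{itemize}
\item For $b<0$ and $c\leqslant0$ (Theorems \ref{thm:cneg} and \ref{thm:czero}): that $(g,c)\neq(1,0)$.
\item For $b<0$, $c>0$ and $a\leqslant-2/3$ (Corollary \ref{cor:sharp}): that $a\leqslant-2$ or $$(a+2)^2c+(a+6)b<0.$$
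\end{itemize}
In the last case the integral constraints \eqref{gb} can be satisfied in every genus, so they do not decide existence.

Two regions are not settled. We do not treat spheres with $b>0$ and $a<0$ (there are none with $b>0$ and $a\geqslant0$, by \cite{dz}). For $b<0<c$ and $a>-2/3$, Theorems \ref{thm:exist} and \ref{thm:nonexist} give only a partial answer.

\section{Generalities} \label{sec:gen}

\subsection{Terminology and notations}

\begin{itemize}
\item $\Sigma$ is a compact connected Riemann surface of genus $g$, and $\chi=2-2g$. We write $x^+=\max(x,0)$, and $C$ stands for various positive constants.
\item We set $\lambda=1-\frac a2$ and $\beta=ac+b$. If $c\neq0$, we also set $\gamma=\frac b{2c}$ and $r=\lambda-\gamma$.
\item $\rmd s_0^2$ is a conformal metric on $\Sigma$ of constant curvature and area $1$, with Laplacian $\Delta_0$. Unless otherwise stated, integrals refer to its area form, which we use to identify functions with measures.
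\item For a measure $\nu$, $G\nu$ is the solution with mean zero of $-\Delta_0G\nu=4\pi(\nu-\nu(\Sigma))$. In a conformal coordinate the kernel of $G$ is $-2\log|x-y|$ plus a smooth function.
\item For a divisor $D=\sum m_pp$ with $m_p\geqslant0$, we set $N=\sum m_p$ and $H=e^{-GD}$. Thus $H$ vanishes like $|z|^{2m_p}$ at $p$.
\end{itemize}

\subsection{A mean field system}

Consider a conformal generalized Ricci metric on $\Sigma$ with $K\not\equiv c$. By \cite[Theorem 2.7]{dz}, $K-c$ has a sign $\varepsilon=\pm1$, and near each point $p$ the function $|K-c|$ is $|z|^{2m_p}$ times a smooth positive function, with $m_p\in\N$. This defines a divisor $D$. Let $2\pi A$ be the area of the metric and $2\pi B$ the integral of $|K-c|$ for this metric. The Gauss-Bonnet formula and \cite[Lemma 5.1]{dz} give
\begin{equation} \label{gb}
cA+\varepsilon B=\chi,\qquad bA=-2N-a\chi.
\end{equation}
We will study the system
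\begin{equation} \label{sys}
u_i=G(M_{i1}\mu_1+M_{i2}\mu_2)\quad(i=1,2),\qquad
\mu_1=\frac{Ae^{u_1}}{\int e^{u_1}},\quad\mu_2=\frac{BHe^{u_2}}{\int He^{u_2}},
\end{equation}
with the matrix
\begin{equation} \label{matrix}
M=\begin{pmatrix}c&\varepsilon\\ \lambda c-\frac b2&\varepsilon\lambda\end{pmatrix}.
\end{equation}

\begin{lemma} \label{equiv}
Let $\varepsilon$, $D$ and $A,B>0$ satisfy \eqref{gb}. The conformal generalized Ricci metrics of type $(a,b,c)$ with these data are the metrics $2\pi\mu_1\rmd s_0^2$, where $(u_1,u_2)$ is a continuous solution of \eqref{sys}. For them $K-c=\varepsilon\mu_2/\mu_1$; in particular $K$ is not constant if $N\geqslant1$.
\end{lemma}

\begin{proof}
Continuous solutions are smooth. By \eqref{gb}, $M$ maps $(A,B)$ to $(\chi,\chi+N)$. So \eqref{sys} says that $\mu_1,\mu_2$ have masses $A,B$ and satisfy
$$\Delta_0\log\mu_1=4\pi(\chi-c\mu_1-\varepsilon\mu_2),\qquad
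\Delta_0\log\frac{\mu_2}{\mu_1}=2\pi(\beta\mu_1+a\varepsilon\mu_2)+4\pi D.$$
The first equation means $K=c+\varepsilon\mu_2/\mu_1$. The second one then means $\Delta\log|K-c|=aK+b$, with zeroes given by $D$.
\end{proof}

Under \eqref{gb}, if we write $\mu_i=e^{v_i}\rmd x$ in a conformal coordinate away from $D$, then
\begin{equation} \label{local}
-\Delta v_i=4\pi(M_{i1}e^{v_1}+M_{i2}e^{v_2}).
\end{equation}
We set $\alpha_1=M_{21}$ and $\alpha_2=M_{12}$, so that $S=\diag(\alpha_1,\alpha_2)M$ is symmetric.

\subsection{Degree}

System \eqref{sys} makes sense for any real matrix $M$, any $A,B\geqslant0$ and real multiplicities $m_p$. It is a fixed point equation for a compact map of $\mathcal C^0(\Sigma)^2$. When its solutions form a bounded set it has a Leray-Schauder degree, which is invariant under deformations along which they stay bounded. The same holds for functions invariant under a compact group $\Gamma$ of isometries preserving $D$. The degree is $1$ when $A=B=0$. Hence:
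\begin{itemize}
\item[(D)] if the $\Gamma$-invariant solutions with masses $(tA,tB)$, $t\in[0,1]$, form a bounded set, then there is a solution with masses $(A,B)$.
\end{itemize}
We will often use the Brezis-Merle inequality \cite{bm}:
\begin{itemize}
\item[(BM)] if $\nu$ is a positive measure of mass at most $s<1$ on a disk, then the function $\exp\left(-2\int\log|x-y|\,\rmd\nu(y)\right)$ is bounded in $L^p$ of the disk, independently of $\nu$, for every $p<1/s$.
\end{itemize}

\section{Concentration} \label{sec:conc}

\subsection{Generalities}

Consider a sequence of solutions of \eqref{sys} on a fixed $\Sigma$, where $M$, $A$, $B$ and the multiplicities may vary but converge, the support of $D$ being fixed. We omit the index and pass to subsequences freely. The measures $\mu_i$ have weak limits $\mu_i^\infty$. At a point $p$ we set, with the limit values of the data,
$$\sigma_i=\mu_i^\infty(\{p\}),\qquad q_i=M_{i1}\sigma_1+M_{i2}\sigma_2,\qquad l_1=1,\quad l_2=1+m_p.$$
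We call $p$ an \emph{atom} if $\sigma_1+\sigma_2>0$. We say that $\mu_i$ \emph{concentrates} if $\mu_i^\infty$ is carried by the atoms.

The symmetrization in the proof of (3) below is a known device (see \cite{os}), and (4) is related to the reduced limits of \cite{mp}.

\begin{lemma} \label{atoms}
\begin{enumerate}
\item If $M_{i1}^+\sigma_1+M_{i2}^+\sigma_2<1$ at a point, then $\sigma_i=0$ there. There are finitely many atoms, and $(u_1,u_2)$ is locally bounded in $\mathcal C^1$ away from them. In particular, a sequence without atoms is bounded.
\item If $\mu_i$ does not concentrate, then its normalizing factor in \eqref{sys} has a positive limit, and $q_i\leqslant l_i$ at every atom.
\item At every atom,
\begin{equation} \label{poho}
\alpha_1\sigma_1(2l_1-q_1)+\alpha_2\sigma_2(2l_2-q_2)=0.
\end{equation}
\item Assume that $M_{ii}\leqslant0\leqslant M_{ij}$ for $j\neq i$, and that $\sigma_i>0$ at $p$. Assume also that $l_i=1$, or that $l_i=2$ and the solutions are invariant under a half-turn about $p$. Then $q_i\geqslant l_i$.
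\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $u_i$ and $\log H$ have mean zero, so by Jensen's inequality the denominators in \eqref{sys} are at least $1$. Thus $\mu_i\leqslant Ce^{u_i}$. The kernel of $G$ is bounded below, so (BM) bounds $\mu_i$ in some $L^p$, $p>1$, near a point as in the statement. Hence the masses of the atoms are bounded below, and elliptic estimates give the rest.

(2) If the factor tends to $0$, then $\mu_i$ concentrates by (1). Otherwise, by Fatou's lemma, the pointwise limit of $\mu_i$ is integrable. The mean of its logarithm on the circle $|z|=\rho$ about $p$ is $2(l_i-1-q_i+o(1))\log\rho$ as $\rho\to0$. Jensen's inequality on these circles gives $q_i\leqslant l_i$.

(3) On a coordinate disk $U$ centered at $p$ we have
\begin{equation} \label{repr}
\log\mu_i=2(l_i-1)\log|x|-2\sum_jM_{ij}\int_U\log|x-y|\,\rmd\mu_j(y)+h_i,
\end{equation}
with $\nabla h_i$ bounded near $0$. Let $X(x)=\eta(|x|/\delta)x$, where $\eta$ is a cutoff function equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Expanding $\sum\alpha_i\int\dv(\mu_iX)=0$ and using the symmetry of $S$, we get
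$$\sum_i\alpha_i\int\left(\dv X+2(l_i-1)\eta+X\cdot\nabla h_i\right)\rmd\mu_i
=\sum_{i,j}S_{ij}\iint k_\delta\,\rmd\mu_i\rmd\mu_j,$$
where $k_\delta(x,y)=(X(x)-X(y))\cdot(x-y)/|x-y|^2$. This kernel is bounded independently of $\delta$, equals $1$ when $|x|,|y|\leqslant\delta$, and vanishes when $|x|,|y|\geqslant2\delta$. It is $O(|x|/\delta)$ when $|y|\geqslant2\delta$. Passing to the limit in the sequence and then letting $\delta\to0$ gives \eqref{poho}.

(4) First let $l_i=1$. Set $\nu=M_{ij}\mu_j\geqslant0$, and let $G_U$ be the Dirichlet analogue of $G$ on a small disk $U$ about $p$. Then $\mu_i=ke^v$, where $v=G_U(M_{ii}\mu_i+\nu)$ and $k$ is a positive function with $k\leqslant C$. By (BM) the limit mass $s$ of $\nu$ at $p$ is at least $1$.

Suppose that $q_i<1$, and choose $\theta\in(0,1)$ with $q_i<\theta s<1$. Let $v'$ solve $v'=G_U(M_{ii}ke^{v'}+\theta\nu)$; it is the minimizer of a convex functional. The maximum principle gives $v'\leqslant v$. Since $v'\leqslant G_U(\theta\nu)$, (BM) bounds $ke^{v'}$ in some $L^p$, $p>1$, near the center of $U$. So $v-v'\geqslant0$ converges in $L^1$ to the potential of a measure whose mass at the center is $q_i-\theta s<0$. The means of such a potential on small circles tend to $-\infty$, a contradiction.

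If $l_i=2$, choose $z$ so that the half-turn is $z\mapsto-z$, and repeat the argument in the coordinate $z^2$. There the weight $|z|^2$ disappears and all masses are halved.
\end{proof}

If \eqref{repr} holds on $U=\C$ with $h_i$ constant and finite masses, we may let $\delta\to\infty$ in the proof of (3). Then \eqref{poho} holds for the total masses.

\subsection{Two consequences}

\begin{prop} \label{triangular}
Let $g\geqslant1$ and let $D$ have integer multiplicities. Assume that $M_{11}A<1$, $M_{22}B\notin2\N^*$, and either $M_{21}=0$ or $M_{12}<0$. Then \eqref{sys} has positive degree.
\end{prop}

\begin{proof}
If $M_{21}=0$, the second equation is
$$-\Delta_0u_2=\rho\left(\frac{He^{u_2}}{\int He^{u_2}}-1\right),\qquad\rho=4\pi M_{22}B\notin8\pi\N^*.$$
For $\rho>0$, Chen and Lin \cite{cl} proved that its solutions are bounded, and that its degree is the sum of the coefficients of $x^k$, $k<\rho/8\pi$, in $(1-x)^\chi\prod_p(1+x+\dots+x^{m_p})$. This sum is positive because $\chi\leqslant0$. For $\rho\leqslant0$ the solutions are bounded above, hence bounded, and the degree is $1$. Now multiply the first row of $M$ by $t\in[0,1]$. By (BM), $u_1$ stays bounded, so the system has the degree of the scalar equation.

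If $M_{12}<0$, multiply $M_{21}$ by $t\in[0,1]$. At an atom $\sigma_1=0$ by Lemma \ref{atoms}(1), so \eqref{poho} gives $q_2=M_{22}\sigma_2=2l_2$. Then $\mu_2$ concentrates by Lemma \ref{atoms}(2), and $M_{22}B\in2\N^*$. Hence there is no atom, and we are reduced to the first case.
\end{proof}

For $s>0$, let $\vartheta(s)=s$ if $s\leqslant1$ and $\vartheta(s)=2-1/s$ if $s\geqslant1$. This function is increasing, and $\vartheta(s)\leqslant s$, $\vartheta(s)<2\min(s,1)$. We set
$$\Lambda(s)=\gamma s+r\vartheta(s).$$

\begin{lemma} \label{quant}
Let $M=\begin{pmatrix}c&1\\rc&r+\gamma\end{pmatrix}$ with $c<0$. Assume that $cA+B<1$, or that $\Sigma$ is the sphere, $cA+B\leqslant2$ and the solutions are antipodally invariant. Then at every atom
$$|c|\sigma_1=(\sigma_2-1)^+,\qquad\Lambda(\sigma_2)=2+2m_p.$$
If $cA+B<1$ and $A>0$, then $\mu_1$ does not concentrate.
\end{lemma}

\begin{proof}
At an atom, either $\sigma_1=0$ and $q_1=\sigma_2>0$, or $\sigma_1>0$ and $q_1\geqslant1$ by Lemma \ref{atoms}(4). If $\mu_1$ concentrates, the sum of the $q_1$ over the atoms is at most $cA+B$. This proves the last assertion, and shows that $q_1\leqslant1$ in that case. If $\mu_1$ does not concentrate, $q_1\leqslant1$ by Lemma \ref{atoms}(2). Hence $|c|\sigma_1=(\sigma_2-1)^+$. Substituting in \eqref{poho} gives $\sigma_2(2l_2-\Lambda(\sigma_2))=0$.
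\end{proof}

\section{The case $b=0$} \label{sec:zero}

\begin{thm} \label{thm:zero}
There is an example of type $(a,0,c)$ and genus $g$ exactly in the following cases:
\begin{enumerate}
\item $g=0$, $c=0$ and $a\in-2\N^*$;
\item $g=0$, $c\neq0$ and $a\in\{-2,-3,-4,\dots\}$;
\item $g=1$ and $ac>0$;
\item $g\geqslant2$ and $(g-1)a\in\N^*$.
\end{enumerate}
\end{thm}

It is proved in \cite[Section 5]{dz} that the list is correct for $g=1$, for $g=c=0$, and for $g\geqslant2$ with $c\leqslant0$. It is also proved there that $(g-1)a=N\in\N^*$ is necessary when $g\neq1$, and that $a\in-2\N^*$ is sufficient when $g=0$. The three propositions below supply the rest.

\subsection{Spheres}

The first one is an obstruction of Kazdan-Warner type, valid for every $b$.

\begin{prop} \label{onezero}
On a generalized Ricci sphere, $K-c$ cannot have exactly one zero. In particular $N\neq1$.
\end{prop}

\begin{proof}
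Suppose that $D=Np$ with $N\geqslant1$, and take a stereographic coordinate centered at $p$. For the total masses, $q_1=2$ and $q_2=2+N$. So \eqref{repr} holds on $\C$ with $h_i$ harmonic and bounded, hence constant. Then \eqref{poho} reads $\varepsilon BN=0$, which is absurd.
\end{proof}

\begin{prop}
For every integer $N\geqslant3$ and every $c\neq0$ there is an example of type $(-N,0,c)$ and genus $0$.
\end{prop}

\begin{proof}
Let $D$ be the sum of the $N$-th roots of unity. We work with functions of mean zero that are invariant under the dihedral group $\Gamma$ generated by $z\mapsto e^{2\pi i/N}z$ and $z\mapsto1/z$. Take $\varepsilon=1$. Here $\lambda=1+N/2$ and $u_2=\lambda u_1$. By Lemma \ref{equiv} it suffices to solve
\begin{equation} \label{scalar}
u=G\left((2-B)\frac{e^u}{\int e^u}+B\frac{He^{\lambda u}}{\int He^{\lambda u}}\right)
\end{equation}
for some $B>0$ such that $A=(2-B)/c>0$.

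Let $c>0$. At $B=0$, $u=0$ the linearization is $\mathrm{Id}-2G$. Its kernel consists of first spherical harmonics, none of which is $\Gamma$-invariant. The implicit function theorem gives a solution for small $B>0$.

Let $c<0$, so that we need $B>2$. The solutions of \eqref{scalar} are the critical points in $H^1$ of $J_B=I_1-BI_2$, where
$$I_1(u)=\frac1{8\pi}\int|\nabla u|^2-2\log\int e^u,\qquad
I_2(u)=\frac1\lambda\log\int He^{\lambda u}-\log\int e^u.$$
We use the improved Moser-Trudinger inequality \cite{chenli2,bdm}. Let $h$ be $1$ or $H$, and let $v$ have mean zero. If $he^v/\int he^v$ gives mass at least $\theta>0$ to each of $k$ sets at mutual distance at least $\theta$, then for every $\eta>0$
$$\log\int he^v\leqslant\frac{1+\eta}{16\pi k}\int|\nabla v|^2+C(\theta,\eta).$$
Since $\Gamma$ has no fixed point, this applies with $k=2$, so $I_1$ is coercive. Since $H^{-1/(\lambda-1)}=H^{-2/N}$ is integrable, H\"older's inequality shows that $I_2$ is bounded below.

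Let $B$ range over a compact interval in $\left(\frac{4N}{N+2},4\right)\subset(2,4)$. Let $x_3$ be the height function, equal to $\pm1$ at the poles, and set $\Theta(u)=\int x_3^2He^{\lambda u}/\int He^{\lambda u}$. A $\Gamma$-invariant probability measure for which $x_3^2$ has mean $1/2$ has at least $N+2$ points in its support. Such measures form a compact set, so on $\{\Theta=1/2\}$ the inequality applies to $\lambda u$ with $k=N+2=2\lambda$ and a uniform $\theta$. As $\log\int e^u\geqslant0$, we obtain there
$$J_B(u)\geqslant\frac1{8\pi}\left(1-\frac{(1+\eta)B}4\right)\int|\nabla u|^2-C\geqslant-C.$$

Now let $x_1,\dots,x_k$ be the two poles, or the $N$-th roots of $-1$. Define $u$ by $\lambda u=-2\sum_j\log(\delta^2+d(\cdot,x_j)^2)$ minus its mean. As $\delta\to0$,
$$\int|\nabla(\lambda u)|^2=32\pi k\log\frac1\delta+O(1),\qquad\log\int He^{\lambda u}=2\log\frac1\delta+O(1),$$
and $\log\int e^u=O(1)$ because $\lambda>2$. So $J_B(u)=\frac2\lambda\left(\frac{2k}\lambda-B\right)\log\frac1\delta+O(1)\to-\infty$. Moreover $\Theta(u)\to1$ for the poles and $\Theta(u)\to0$ for the roots.

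Thus $J_B$ has a mountain pass geometry with endpoints independent of $B$. With $I_1$ coercive and $I_2$ bounded below, \cite[Theorem 1.1]{jeanjean} gives a bounded Palais-Smale sequence for almost every $B$. The exponential is compact on bounded sets of $H^1$, so a subsequence converges to a solution.
\end{proof}

\subsection{Surfaces of genus at least 2}

Here the conformal structure and the zeroes can be prescribed.

\begin{prop}
Let $g\geqslant2$, $c>0$ and $N=(g-1)a\in\N^*$. For every $\Sigma$ of genus $g$ and every effective divisor $D$ of degree $N$, there are infinitely many non isometric conformal generalized Ricci metrics of type $(a,0,c)$ on $\Sigma$ with divisor $D$.
\end{prop}

\begin{proof}
Take $\varepsilon=-1$, $A\in(0,1/c)$ and $B=cA-\chi$. Then \eqref{gb} holds, and $M_{22}B=-\lambda B\notin2\N^*$ for all but finitely many $A$. Proposition \ref{triangular} gives a metric of area $2\pi A$.
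\end{proof}

\section{The case $b>0$} \label{sec:pos}

\begin{thm} \label{thm:pos}
Let $b>0$ and $g\geqslant1$. There is an example of type $(a,b,c)$ and genus $g$ if and only if $g\geqslant2$, $a>0$ and one of the following holds:
\begin{enumerate}
\item $\beta>0$;
\item $(g-1)a>2$;
\item $(g-1)a>1$ and $(g-1)\beta\neq c$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{gb}, an example has $0\leqslant N<(g-1)a$, so $g\geqslant2$ and $a>0$. Moreover
\begin{equation} \label{gb2}
b\varepsilon B=2(cN-(g-1)\beta),\qquad\beta A+a\varepsilon B=-2N.
\end{equation}

\emph{The case $\beta\leqslant0$.} Then $c<0$. If $N=0$, \eqref{gb2} forces $\varepsilon=1$, so $\phi=\log(K-c)$ solves $\Delta\phi=ae^\phi+\beta$ and is constant by the maximum principle. Hence an example requires an integer $N$ with $1\leqslant N<(g-1)a$ and $cN\neq(g-1)\beta$. Such an $N$ exists exactly when (2) or (3) holds, and then we can take $N\leqslant2$.

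Fix such an $N$ and any $D$ of degree $N$, and define $A,B>0$ and $\varepsilon$ by \eqref{gb}. If $\varepsilon=-1$, then $M_{22}B<aB/2=N+\beta A/2\leqslant2$, and Proposition \ref{triangular} applies. If $\varepsilon=1$, then $\gamma<0$ and $\lambda<1$, so
$$\Lambda(s)=\lambda\vartheta(s)+\gamma(s-\vartheta(s))<2\quad\text{for all }s>0.$$
By Lemma \ref{quant}, solutions with masses $(tA,tB)$ have no atoms, and (D) applies.

\emph{The case $\beta>0$.} By taking unbranched covers, we may assume that $g=2$. Take $N=0$ and $\varepsilon=-1$, so that $A=2a/b$ and $B=2\beta/b$. Then $(u_1,u_2)=0$ is a solution for every conformal structure. Any other solution has $u_1\neq0$, hence non constant curvature.

Let $\nu=a\beta/b$. For a metric $h$ of curvature $-1$, let $\iota(h)$ be the number of its Laplace eigenvalues in $(0,\nu)$. We claim that there are two such metrics $h_0,h_1$, neither having the eigenvalue $\nu$, with $\iota(h_0)\neq\iota(h_1)$.
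\begin{itemize}
\item Let $\nu\leqslant1/4$. The Bolza surface has first eigenvalue greater than $1/4$ \cite{jenni}. A surface with a short separating geodesic has first eigenvalue less than $\nu$ \cite{buser}, and its second one exceeds $1/4$ \cite{or}.
\item Let $\nu>1/4$. The function $\iota$ is lower semicontinuous and unbounded \cite[Section 8.1]{buser}. The hyperbolic metrics without the eigenvalue $\nu$ are dense \cite[Section 2]{bps}.
\end{itemize}
Join $h_0$ to $h_1$ by a smooth path of hyperbolic metrics $h$, and take $\rmd s_0^2=h/4\pi$.

Assume that $M_{21}\neq0$. Since $\det M=-b/2$, the matrix $S$ is invertible. The solutions are then $u=M\xi$, where $\xi\in(H^1/\R)^2$, represented with mean zero, is a critical point of
$$\frac1{8\pi}\int S\nabla\xi\cdot\nabla\xi-\alpha_1A\log\int e^{(M\xi)_1}-\alpha_2B\log\int e^{(M\xi)_2}.$$
On an eigenfunction of $h$ with eigenvalue $x>0$, the Hessian at $0$ is given by the symmetric matrix $S(x-\diag(A,B)M)$, whose determinant is $(x+2)(x-\nu)\det S$. Its Morse index equals that of $S$ for $x>\nu$, and differs from it by a fixed number $\pm1$ for $0<x<\nu$. So the spectral flow of the Hessians along the path is $\pm(\iota(h_1)-\iota(h_0))\neq0$.

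For a path of $\mathcal C^2$ functionals having $0$ as a critical point, with Fredholm Hessians that are invertible at both ends, nonzero spectral flow implies bifurcation of nonzero critical points \cite{fpr}. This gives an example.

If $M_{21}=0$, we take $u_2=0$ and argue in the same way with the functional $\frac1{8\pi}\int|\nabla u_1|^2-cA\log\int e^{u_1}$, noting that $cA=\nu$ in this case.
\end{proof}

\section{The case $b<0$} \label{sec:neg}

\subsection{Negative $c$}

\begin{thm} \label{thm:cneg}
If $b<0$ and $c<0$, there are examples of type $(a,b,c)$ in every genus.
\end{thm}

\begin{proof}
Here $\gamma>0$. We take $\varepsilon=1$, so that \eqref{gb} reads
\begin{equation} \label{gb3}
\gamma B=N+(1-r)\chi,\qquad|c|A=B-\chi.
\end{equation}

Let $g=0$. Take $D=m\cdot0+m\cdot\infty$ with $m$ large, and let $\Gamma$ be the group of all isometries preserving $\{0,\infty\}$. For masses $(tA,tB)$, atoms can only be the two poles, and $\sigma_2\leqslant B/2$. Then $\Lambda(\sigma_2)\leqslant m+1-r+2|r|<2+2m$, which contradicts Lemma \ref{quant}. So (D) applies.

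Let $g\geqslant1$ and $r\leqslant0$. Choose $N\geqslant1$ with $0<\gamma B\leqslant1$. Then $\Lambda(\sigma_2)\leqslant\gamma B<2$, so again there are no atoms and (D) applies.

Let $g\geqslant1$ and $r>0$. Now $\Lambda$ is an increasing bijection of $(0,\infty)$; set $s_0=\Lambda^{-1}(2)$. Take $D=Np$ with $N$ a large real number, so that $B>0$ and
$$\Lambda(B)<N+(1-r)\chi+2r<2+2N.$$
By Lemma \ref{quant}, $p$ is not an atom. Every atom has $\sigma_2=s_0$ and
\begin{equation} \label{q2}
q_2=\gamma s_0+r\min(s_0,1)>\Lambda(s_0)/2=1.
\end{equation}
So if there is an atom, then $\mu_2$ concentrates and there are exactly $B/s_0$ atoms.

Suppose first that $B\notin s_0\N^*$. Keeping $A$, $B$ and $c$ fixed, increase the multiplicity of $p$ to a very large integer. Then decrease $r$ to $0$ and increase $\gamma$, keeping $\gamma s_0+r\vartheta(s_0)=2$. By the same argument, no atom occurs along this deformation. At its end, $M_{21}=0$ and $M_{22}B=2B/s_0\notin2\N^*$. By Proposition \ref{triangular}, the original system has a solution.

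Now fix a large integer $N$. It remains to treat the case $B\in s_0\N^*$. Take real numbers increasing to $N$, with the masses given by \eqref{gb3}. We have just obtained solutions for them, and these satisfy \eqref{local} away from $p$. If this sequence had atoms, there would be $B/s_0$ of them. By Lemma \ref{oneside} below, the total mass of $\mu_2$ would eventually exceed $B$, whereas it increases to $B$. So the sequence is bounded and converges to the required solution.
\end{proof}

\begin{lemma} \label{oneside}
For the last sequence above, every neighborhood of an atom eventually has $\mu_2$-mass greater than $s_0$.
\end{lemma}

\begin{proof}
We work in a small coordinate disk $U$, rescaled to be the unit disk. After a translation tending to $0$, the function $v_2$ of \eqref{local} attains its maximum $2L\to+\infty$ on $U$ at the origin. Since $\mu_1$ does not concentrate, $v_1$ is bounded near $\partial U$. The maximum principle then gives $v_1\leqslant2L+C$. Write
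\begin{equation} \label{repr2}
v_i=\sum_jM_{ij}\psi_j+h_i,\qquad\psi_j(x)=-2\int_U\log|x-y|\,\rmd\mu_j(y).
\end{equation}
The harmonic functions $h_1$ and $h_2-h_2(0)$ are bounded in $\mathcal C^1$.

The functions $V_i(y)=v_i(e^{-L}y)-2L$ are bounded above, and by \eqref{repr2} their gradients are bounded. So $V_2$ converges locally, and $V_1$ either converges or tends to $-\infty$. Let $\tau_i\leqslant\sigma_i$ be the mass of the limit of $e^{V_i}$. The gradients converge locally uniformly to those of the potentials of the limit measures. Hence $(\tau_1,\tau_2)$ satisfies \eqref{poho} with $l_1=l_2=1$. If $\tau_1=0$, the limit of $V_2$ is a finite mass solution of Liouville's equation, so it is radial and $\tau_2=2/\lambda$ \cite{chenli}.

\emph{First case: $s_0\leqslant1$.} Then $s_0=2/\lambda$ and $\sigma_1=0$, so $\tau_2=s_0$. From $\sigma_1=0$ and $v_1\leqslant2L+C$ we get $\psi_1=o(L)$ uniformly. From $\tau_2=2/\lambda$ we get $\lambda\psi_2(0)\geqslant4L-o(L)$. Thus \eqref{repr2} gives $h_2(0)\leqslant-2L+o(L)$ and $v_1=(v_2-h_2(0))/\lambda+o(L)$. Consequently, on $U$,
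$$v_2-v_1+h_2(0)=\left(1-\frac1\lambda\right)v_2+\left(1+\frac1\lambda\right)h_2(0)+o(L)\leqslant-\frac{4L}\lambda+o(L).$$
So $\eta=\min_Ue^{v_1-v_2}$ satisfies $e^{h_2(0)}=o(\eta)$.

The metric $2\pi e^{v_2}|\rmd x|^2$ on $U$ has curvature at most $\lambda-r|c|\eta$ and area $2\pi s$, where $s=\mu_2(U)$. The square of its boundary length is at most $Ce^{h_2(0)}$. Bol's inequality \cite{bandle} states that a disk of area $\mathcal A$ and curvature at most $k$ has squared boundary length at least $\mathcal A(4\pi-k\mathcal A)$. Hence
$$s\left(2-\lambda s+r|c|\eta s\right)\leqslant o(\eta).$$
As $s\to s_0>0$, this forces $s>2/\lambda=s_0$.

\emph{Second case: $s_0>1$.} Then $\lambda=\Lambda(1)<2$. Write $x=e^{t+i\theta}$ and $w_i=v_i+2t$, and let $\bar w_i(t)$ be the mean in $\theta$. Let $\sigma_i(t)=\mu_i(\{|x|<e^t\})$ and $q_i(t)=\sum_jM_{ij}\sigma_j(t)$, so that $\bar w_i'=2-2q_i(t)$.

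We have $\Delta w_1\leqslant4\pi|c|e^{w_1}$. On an interval $[t_0,0]$ we compare $w_1$ with the solution $W$ of $W''=4\pi|c|e^W$ given by
$$e^{W(t)}=\frac{\omega^2}{2\pi|c|\sin^2(\omega(d-t))},\qquad\omega=\frac\pi{2d-t_0}.$$
At both ends, $C^{-1}d^{-2}\leqslant e^W\leqslant Cd^{-2}$ and $|W'|\leqslant2/d$. We take $d$ large but fixed, so that $W\leqslant w_1$ at $t=0$.

Suppose that $\tau_1=0$. Then $\tau_2=2/\lambda>1$. So for a large fixed $R$, $\partial_tw_1$ has a negative upper bound on the circle $t_0=-L+\log R$. For large $d$, the function $w_1-W$ cannot have a negative minimum on this circle, nor in the interior. So $w_1\geqslant W$, which contradicts $V_1\to-\infty$. Hence $\tau_1>0$, and $w_1$ is bounded on the circle $t=-L$. Comparing on $[-L,0]$, we get
\begin{equation} \label{lower}
e^{w_1}\geqslant C^{-1}(1+\delta(t))^{-2},\qquad\delta(t)=\min(-t,t+L).
\end{equation}

In the rescaled limit, $\bar w_1'$ tends to $2-2(c\tau_1+\tau_2)$ at infinity. This number is at least $0$ by \eqref{lower}, and at most $0$ because $\tau_1$ is finite. So $c\tau_1+\tau_2=1$, and \eqref{poho} gives $\Lambda(\tau_2)=2$. Thus $\tau_i=\sigma_i$ for $i=1,2$.

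It follows that for $T$ large the cylinder $-L+T<t<-T$ carries arbitrarily small mass. By (BM) and the mean value property on subcylinders of unit length (as in \cite{bm}), $w_1$ and $w_2$ are bounded above there. They are also bounded above for the other values of $t\leqslant0$. Let $E(t)=\max_\theta(e^{w_1}+e^{w_2})$. From \eqref{repr2},
\begin{equation} \label{nonradial}
|\nabla(w_i-\bar w_i)|(t,\theta)\leqslant C\sup_{t'\leqslant0}e^{-|t-t'|/2}E(t')+Ce^t.
\end{equation}
In particular $w_i-\bar w_i$ is bounded. By \eqref{q2}, $\bar w_2'\leqslant-\eta$ on the cylinder for some fixed $\eta>0$. So $e^{w_2}\leqslant Ce^{-\eta(t+L)}$ on $[-L,0]$. Then $z=\bar w_1+Ce^{-\eta(t+L)}$ satisfies $z''\geqslant C^{-1}e^z$ for a suitable $C$. Comparison with solutions that blow up at the ends gives $E\leqslant C(1+\delta)^{-2}$ on $[-L,0]$.

Let $t_*$ be a minimum point of $\bar w_1$ on $[-L,0]$. The last bound and \eqref{lower} show that $\delta(t_*)\geqslant L/C$. Hence $q_1(t_*)=1$, and \eqref{nonradial} is $O(L^{-2})$ at $t_*$.

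Finally, let $\xi=M^{-1}(v_1,v_2)$. By \eqref{local}, the quantity
$$\int_0^{2\pi}\Big(\sum_i\alpha_ie^{w_i}+\frac1{8\pi}(S\xi_t\cdot\xi_t-S\xi_\theta\cdot\xi_\theta)\Big)\rmd\theta-2\sum_i\alpha_i\sigma_i(t)$$
is independent of $t$, and it tends to $0$ as $t\to-\infty$. The mean of $\xi_t$ is $-2(\sigma_1(t),\sigma_2(t))$. At $t_*$, with $s=\sigma_2(t_*)$, we obtain
$$\int_0^{2\pi}(rce^{w_1}+e^{w_2})\rmd\theta=s(2-\Lambda(s))+O(L^{-4}).$$
By \eqref{lower} and the decay of $e^{w_2}$, the left-hand side is at most $-C^{-1}L^{-2}$. So $\Lambda(s)>2$, that is, $s>s_0$.
\end{proof}

\subsection{Vanishing $c$}

\begin{thm} \label{thm:czero}
If $b<0$, there is an example of type $(a,b,0)$ and genus $g$ if and only if $g\neq1$.
\end{thm}

\begin{proof}
Tori are excluded by \eqref{gb}. For $g=0$, take $\varepsilon=1$, $B=2$, and $D$ and $\Gamma$ as for spheres in Theorem \ref{thm:cneg}. At an atom $q_1=\sigma_2\leqslant1$, and by Lemma \ref{atoms}(1), $\sigma_1=0$ unless $\sigma_2=1$. So \eqref{poho} gives $\lambda\sigma_2=2+2m$. This is impossible for large $m$, and (D) applies.

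Let $g\geqslant2$. Then $\varepsilon=-1$, $B=-\chi$, and $N'=|b|A/2=N+a\chi/2$ is positive for large $N$. If $\lambda\geqslant0$, Proposition \ref{triangular} applies. Assume that $\lambda<0$.

Choose divisors $D$ of degree $N\to\infty$ such that $D/N$ converges weakly to the area measure. Then $N^{-1}\log H\to0$ in $L^1$, and $\max\log H\leqslant o(N)$. Replace $M_{22}$ by $t|\lambda|$, with $t\in[0,1]$. With $\rho=\mu_1/A$ and $\psi=G\rho$, the system reads
$$u_1=-G\mu_2,\qquad\mu_2=\mathrm{const}\cdot He^{N'\psi}e^{t|\lambda|G\mu_2}.$$
Fix $\delta>0$ such that all balls of radius $\delta$ have area less than $1/(2|\lambda|B)$. Let $\cU$ be the open set of pairs $(u_1,u_2)$ for which $\mu_2$ gives mass less than $1/(2|\lambda|)$ to each such ball.

Consider the solutions that lie in $\overline\cU$ or have $t=0$. For them $\rho\leqslant C$, and by (BM) the factor $e^{t|\lambda|G\mu_2}$ is bounded below and bounded in $L^{3/2}$, uniformly in $N$. In particular they are bounded for fixed $N$. We claim that for large $N$ they all lie in $\cU$.

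Along a sequence with $N\to\infty$, $\psi$ converges uniformly, $u_1$ and $\rho$ converge in $L^2$, and $\mu_2$ converges weakly. We keep the same letters for the limits. The factor $e^{N'\psi}$ dominates the other two, so the limit $\mu_2$ is carried by the set where $\psi$ is maximal. Therefore
$$\int\rho\log\rho+\log\int e^{u_1}=\int u_1\rho=-\int\psi\,\rmd\mu_2=-B\max\psi\leqslant0.$$
Both terms on the left are nonnegative by Jensen's inequality. So $u_1=0$, and $\mu_2$ is $B$ times the area measure. This proves the claim.

For large $N$, the degree on $\cU$ at $t=1$ is thus the total degree at $t=0$, which is positive by Proposition \ref{triangular}.
\end{proof}

\subsection{Positive $c$}

We set
$$\kappa_0=a^2c+(a+2)b,\qquad\kappa_1=(a+2)^2c+(a+6)b.$$

\begin{thm} \label{thm:exist}
Let $b<0<c$. If $a\leqslant-2$, or if $-2<a\leqslant2$ and $\kappa_1<0$, there are examples of type $(a,b,c)$ in every genus.
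\end{thm}

\begin{proof}
Take $\varepsilon=-1$. If $g\geqslant1$, let $\Sigma$ have a holomorphic involution with $2g+2$ fixed points. Let $D$ be their sum and $\Gamma$ the group generated by the involution. Since $a\leqslant2$, \eqref{gb} gives $A,B>0$. If $g=0$, let $D$ be the sum of the $N$-th roots of unity and $\Gamma$ the dihedral group, with $N$ so large that $A,B>0$. In both cases the points of $D$ are simple, and each is fixed by a half-turn in $\Gamma$.

We have $r>\lambda\geqslant0$ and $\kappa_1=4c(4-4r+r\lambda)$. So the hypothesis implies that $r>1$ and that, for $l\in\{1,2\}$,
$$\lambda\geqslant l\quad\text{or}\quad l^2-2rl+r\lambda<0.$$

Consider an atom for masses $(tA,tB)$, and let $l=l_2$. We claim that $q_1>1$ and $q_2>l$. If $\sigma_2=0$, then \eqref{poho} gives $q_1=2$ and $q_2=2r>l$. If $s=\sigma_2>0$, then $y=q_2-l\geqslant0$ by Lemma \ref{atoms}(4). Let $z=1-q_1$. The definition of the $q_i$ and \eqref{poho} give
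$$(r-\lambda)s=q_2-rq_1,\qquad(l+y+\lambda s)(1+z)=s(l-y).$$
If $\lambda\geqslant l$, the second relation gives $z<0$, and then the first gives $q_2>r>l$. Otherwise we eliminate $s$ and find
$$y^2+2ryz+r\lambda z^2=l^2-2rl+r\lambda<0,$$
so that $y>0$ and $z<0$. This proves the claim.

If there is an atom, both $\mu_1$ and $\mu_2$ therefore concentrate. So $t\chi$ is the sum of the $q_1$, and exceeds the number of atoms. This is absurd if $g\geqslant1$. It is also absurd if $g=0$, because $\Gamma$ then has no fixed point. We conclude by (D).
\end{proof}

\begin{thm} \label{thm:nonexist}
Let $b<0<c$ and $-2<a<0$. If $\kappa_0\geqslant0$ and $\kappa_1\geqslant0$, there is no example of type $(a,b,c)$ in any genus.
\end{thm}

\begin{proof}
Suppose there is one. In this proof, derivatives and integrals on $\Sigma$ refer to its metric. We have $\beta<0$, and $\kappa_1\geqslant0$ implies $\beta+2c=(a+2)c+b>0$.

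\emph{Step 1: curvature bounds.} If $\varepsilon=1$, then \eqref{gb} gives $g=0$, $cA<2$ and $|b|A=2N+2a$. So $N\geqslant1$, hence $N\geqslant2$ by Proposition \ref{onezero}, and then $(a+2)c<|b|$. This is false, so $\varepsilon=-1$.

The function $\phi=\log(c-K)$ satisfies $\Delta\phi=F(\phi)$, where $F(t)=\beta+|a|e^t$. Let $\phi_0=\max\phi$. Since $\phi$ is not constant, the strong maximum principle gives $F(\phi_0)<0$. So $aK+b<0$ everywhere, $N\geqslant1$, and
\begin{equation} \label{positive}
2K-\beta>-\frac{2b}a-\beta=\frac{\kappa_0}{|a|}\geqslant0.
\end{equation}
We also regard $K=c-e^t$ as a function of the level $t\leqslant\phi_0$.

\emph{Step 2: the largest gradient on a level set.} For $t<\phi_0$, let $P(t)=\max_{\phi=t}|\nabla\phi|$. It is positive, by Hopf's lemma applied in a disk contained in $\{\phi>t\}$ and touching its boundary. The form of $\phi$ near $D$ gives $C^{-1}e^{-t/C}\leqslant P\leqslant Ce^{-t/2}$ as $t\to-\infty$. At a maximum point of $\phi$ the Hessian has a negative direction, so $P$ is comparable to $\sqrt{\phi_0-t}$ as $t\to\phi_0$.

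Take a point realizing $P(t)$. Let $\rho$ be the value of $|\nabla\phi|$ along the gradient line through this point, parametrized by $\phi$. Then $\rho\leqslant P$, with equality at $t$. These support functions show that $P$ is continuous, and they have locally uniform $\mathcal C^2$ bounds. So $P$ is locally semiconvex.

Along the gradient line, the level curves have geodesic curvature $\tilde k=F/\rho-\rho'$. They move with normal speed $v=1/|\nabla\phi|$, so $\tilde k'=-v_{\tau\tau}-(\tilde k^2+K)v$, where $\tau$ is their arclength. At the chosen point $v_{\tau\tau}\geqslant0$. Almost everywhere $P'=\rho'$ and $P''\geqslant\rho''$, and the singular part of $P''$ is nonnegative. Hence $k=F/P-P'$ satisfies, as a distribution,
\begin{equation} \label{riccati}
k'\leqslant-(k^2+K)/P.
\end{equation}

\emph{Step 3: a rotational model.} Define
$$s=\int_{-\infty}^t\frac{\rmd t}P\in(0,R),\qquad\Pi=2\exp\int_{-\infty}^t\frac F{P^2}\rmd t,\qquad\ell=\frac\Pi P.$$
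By Step 2, $R<\infty$, $\ell(0)=0$, $\Pi(0)=2$ and $\Pi(R)=0$, as functions of $s$. Denoting $\rmd/\rmd s$ by a dot, we have
$$\dot\Pi=(aK+b)\ell,\qquad\dot K=(K-c)\Pi/\ell,\qquad\dot\ell=k\ell,$$
and $\ddot\ell\leqslant-K\ell$ by \eqref{riccati}. In particular $\dot\ell$ has a limit at $0$. This limit is that of $-2P'/P$ as $t\to-\infty$, which is at most $1$ because $P\leqslant Ce^{-t/2}$. Therefore
$$\dot\ell\leqslant X,\qquad\text{where }X=1-\int_0^sK\ell.$$

\emph{Step 4: $X(R)<0$.} Let
$$Q=\kappa_0X^2+2\beta X\Pi+c\Pi^2,\qquad\cE=Q-|b|\ell^2(2K-\beta).$$
A direct computation and \eqref{positive} give
$$\cE(0)=\kappa_1\geqslant0,\qquad\dot\cE=2|b|\ell(2K-\beta)(X-\dot\ell)\geqslant0.$$
So $Q>0$ on $(0,R)$. Now $cQ=(\beta X+c\Pi)^2-b(b+(a-2)c)X^2$, and $b(b+(a-2)c)>0$. Hence $\beta X+c\Pi$ does not vanish on $(0,R)$. It starts at $\beta+2c>0$, so $\beta X(R)\geqslant0$, that is, $X(R)\leqslant0$.

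If $X(R)=0$, then $Q(R)=0$, which forces $\cE\equiv0$. Then $\dot\ell=X$ and $\ell(R)=0$. So $\ell$ solves $\ddot\ell=-K\ell$ with zero Cauchy data at $R$, which is absurd. Thus $X(R)<0$. Integrating $\dot\Pi$, we get
\begin{equation} \label{modelarea}
|b|\int_0^R\ell=2+a(1-X(R))<2+a.
\end{equation}

\emph{Step 5: comparison of areas.} Let $\Phi(t)=\int_{\phi>t}|F(\phi)|$. This function is nonincreasing, and $\Phi(-\infty)=4\pi N$ by \eqref{gb}. At regular values, $\Phi=\int_{\phi=t}|\nabla\phi|$ and
$$-\Phi'=|F|\int_{\phi=t}\frac1{|\nabla\phi|}\geqslant\frac{|F|}{P^2}\Phi.$$
So $\Phi/\Pi$ is nonincreasing, and $\Phi\leqslant2\pi N\Pi$. Since $1/|F|$ is increasing in $t$,
\begin{align*}
2\pi A&=\frac{4\pi N}{|\beta|}+\int_{-\infty}^{\phi_0}\Phi\cdot\Big(\frac1{|F|}\Big)'\rmd t\\
&\leqslant2\pi N\left(\frac2{|\beta|}+\int_{-\infty}^{\phi_0}\Pi\cdot\Big(\frac1{|F|}\Big)'\rmd t\right)=2\pi N\int_0^R\ell.
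\end{align*}
With \eqref{gb} and \eqref{modelarea} this gives $2N+a\chi<N(2+a)$, that is, $\chi>N$. So $\Sigma$ is a sphere and $N=1$, contradicting Proposition \ref{onezero}.
\end{proof}

\begin{cor} \label{cor:sharp}
Let $b<0<c$, $a\leqslant-2/3$ and $g\in\N$. There is an example of type $(a,b,c)$ and genus $g$ if and only if $a\leqslant-2$ or $(a+2)^2c+(a+6)b<0$.
\end{cor}

\begin{proof}
For $-2<a\leqslant-2/3$ we have $\frac{a+6}{(a+2)^2}\geqslant\frac{a+2}{a^2}$, so $\kappa_1\geqslant0$ implies $\kappa_0\geqslant0$. The result follows from Theorems \ref{thm:exist} and \ref{thm:nonexist}.
\end{proof}

\end{document}
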